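\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Extension of Hereditary Symmetry Operators\\ without the Linearity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma's two models of extended hereditary symmetry operators require the
basic operators to be affine in the dependent variables. We show that every
hereditary operator has such extensions, including one in companion form.
More generally, each commutative algebra of rank $N$ over $\K[\lambda]$
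gives an algebra of hereditary operators with $N$ times as many components.
These are power series in the new variables, convergent for holomorphic
operators on Banach spaces. For weakly nonlocal operators with commuting
tails and the usual conserved densities, a change of variables makes all
the extended flows local, and polynomial when the weights are positive.
The AKNS and modified KdV operators are treated explicitly.
\end{abstract}

\section{Introduction}

A hereditary symmetry operator turns one symmetry into an infinite
commuting family \cite{Fu,FF}, whether or not a Lax pair or a Hamiltonian
structure is known. It is therefore natural to look for constructions
which take one such operator, the {\em seed}, and return others with more
components. Ma \cite{Ma} proposed the two models
\begin{equation}\label{models}
\Bigl(\sum_{k=1}^Nc_{ij}^k\Phi_k(u_k)\Bigr)_{N\times N},\qquad
\begin{bmatrix}0&\cdots&0&\Phi_1(u_1)\\ 1&\cdots&0&\Phi_2(u_2)\\
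\vdots&\ddots&\vdots&\vdots\\ 0&\cdots&1&\Phi_N(u_N)\end{bmatrix}.
\end{equation}
For hereditary $\Phi_k$ he proved that the second is hereditary, and that
the first is hereditary if the constants obey certain quadratic equations.
Both theorems assume the linearity condition $\Phi_k'(u_k)=\Phi_l'(u_l)$,
that is, $\Phi_k(u_k)=C_k+L(u_k)$ with $C_k$ constant and $L$ linear. The
KdV and Burgers operators satisfy it. The modified KdV, AKNS and
Sawada--Kotera operators do not.

For the first model with a commutative algebra, this restriction is known
to be unnecessary: one lets the fields take values in the algebra
\cite{Mo,MF,SZ,GP}. Over $\mathbb C$ this only gives direct sums of
triangular systems. The second model is of a different nature, and contains
the coupled KdV systems of \cite{AF}. The later generalisations of those
systems \cite{BKM,BMS} are still built on the KdV operator. For other
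equations, similar hierarchies are derived from Lax pairs polynomial in the
spectral parameter (see for example \cite{GIK,FNR}). We know of no version
of the second model for a general seed.

This paper gives one, using nothing but the seed $\Phi$. We allow the
structure constants of a commutative algebra $R$ to depend polynomially on
a parameter $\lambda$, and let $R$ act on the cokernel of
$\lambda-\Phi(u)$. Constant structure constants give the known
algebra-valued extension, and $R=\K[\mu]$ with $\lambda=\mu^N$ gives a
companion matrix. We then determine variables in which the resulting flows
are local.

Several ingredients are borrowed. The involutivity of the image of
$\lambda-\Phi$ underlies \cite{Pa,CMW}, and reduction of Nijenhuis
operators along foliations goes back to \cite{MM}. Companion matrices as
multiplication on a cokernel are classical \cite{GLR}. Our change of
variables generalises reciprocal transformations and the gauge
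transformations of \cite{Ku}.

Let $X$ be a locally convex space over $\K=\mathbb R$ or $\mathbb C$, and
let the variable $w$ of the seed range over an open subset of $X$. All maps
are smooth, in the sense that their iterated Gateaux derivatives exist and
are jointly continuous. A prime denotes the Gateaux derivative, and
\[
[K,S]=K'[S]-S'[K],\qquad L_K\Phi=\Phi'[K]-K'\Phi+\Phi K'.
\]

\begin{defi}
A field of linear operators $\Phi(w):X\to X$ is hereditary if its torsion
\[
\N_\Phi(K,S)=\Phi'[\Phi K]S-\Phi'[\Phi S]K-\Phi\{\Phi'[K]S-\Phi'[S]K\}
\]
vanishes for all $K,S\in X$. A vector field $K$ with $L_K\Phi=0$ is a
symmetry of $\Phi$.
\end{defi}

For evolution equations we take $X=\V^q$. Here $\V$ is the algebra of
smooth functions of $x\in\mathbb R$ which, with all derivatives, decay
faster than any power as $x\to-\infty$. On $\V$ the operator
$\p=\p/\p x$ has the two-sided inverse $\p^{-1}=\int_{-\infty}^x$.

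Section 2 contains the construction and the three theorems. Section 3 gives
examples. Section 4 summarises the results and returns to the quadratic
equations of the first model.

\section{Extending arbitrary hereditary symmetry operators}

Let $R$ be a commutative associative $\K[\lambda]$-algebra which is free
with basis $e_1=1,e_2,\dots,e_N$. We identify $(Y_1,\dots,Y_N)\in X^N$ with
$\sum e_kY_k$, so that $X_R=X\otimes R$ consists of the polynomials in
$\lambda$ with coefficients in $X^N$. The new dependent variable is
\[
u=e_1u_1+\dots+e_Nu_N,\qquad\text{and we put}\quad v=(u_2,\dots,u_N).
\]
A {\em series} is a formal sum $F=\sum_{m\ge0}F_{(m)}(u_1,v)$, where
$F_{(m)}$ is smooth and is a homogeneous polynomial of degree $m$ in $v$.
For series with values in $X_R$, each $F_{(m)}$ must have bounded degree in
$\lambda$.

A {\em slice} is an $X_R$-valued series $U=u+O(v^2)$. The simplest one is
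$U=u$. For a smooth map $F(w)$ we define $F(U)$ by Taylor's formula at
$u_1$, extending the derivatives of $F$ multilinearly over $R$. This
substitution respects composition, and hence preserves identities such as
$\N_\Phi=0$. Put
\[
J=U',\qquad T=\lambda-\Phi(U).
\]
The derivative of $F(U)$ in a direction $Y\in X^N$ is $F'(U)[JY]$, and
$F'(U)$ is $R$-linear.

\begin{Le}\label{div}
Every $X_R$-valued series $Z$ can be written uniquely as $Z=JY+TQ$, where
$Y$ and $Q$ are series with values in $X^N$ and $X_R$ respectively.
\end{Le}

\pf The map $(Y,Q)\mapsto JY+TQ$ equals $M_0+M_1$, where
$M_0(Y,Q)=Y+(\lambda-\Phi(u_1))Q$ and $M_1$ raises the degree in $v$.
The map $M_0$ is bijective by Euclidean division:
\begin{equation}\label{euclid}
\lambda^sY=\Phi(u_1)^sY+(\lambda-\Phi(u_1))\sum_{i<s}\lambda^{s-1-i}\Phi(u_1)^iY.
\end{equation}
So the inverse is $\sum_n(-M_0^{-1}M_1)^nM_0^{-1}$. \qed

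Write $Y=\pi Z$. For $a\in R$ and a vector field $K(w)$, define an operator
$\Phi_a$ and a vector field $K_a$ on $X^N$ by
\begin{equation}\label{def}
aJY=J\Phi_aY+TQ_Y,\qquad aK(U)=JK_a+TP_a .
\end{equation}

\begin{thm}\label{main}
(i) The map $a\mapsto\Phi_a$ is a homomorphism of algebras, and
\begin{equation}\label{torsion}
\N_{\Phi_a}(Y,Z)=\pi\,\N_\Phi(U)(Q_Y,Q_Z).
\end{equation}
The operators $\Phi_a$, $a\in R$, are all hereditary if and only if $\Phi$
is hereditary.

(ii) Let $\Phi$ be hereditary, with symmetries $K$ and $S$. Then for all
$a,b\in R$,
\[
\Phi_bK_a=K_{ab},\qquad L_{K_a}\Phi_b=0,\qquad [K_a,S_b]=[K,S]_{ab}.
\]
In particular the flows $u_t=K_a$, $a\in R$, commute.

(iii) Under the assumptions of (ii), the operators and flows obtained from
two slices are related by a formal change of variables $u\mapsto u+O(v^2)$.
\end{thm}

\pf Write $\equiv$ for congruence modulo the image of $T$, which is an
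$R$-module. The seed, its symmetries and their derivatives are evaluated at
$U$. Since $\lambda Z\equiv\Phi Z$ for every $Z$, we have
\begin{equation}\label{key}
\Phi'[TQ]P-\Phi'[TP]Q\equiv\N_\Phi(P,Q).
\end{equation}

(i) From $J\Phi_a\Phi_bY\equiv abJY$ and Lemma \ref{div} we get
$\Phi_a\Phi_b=\Phi_{ab}$. Put $\Psi=\Phi_a$. Differentiating
$aJZ=J\Psi Z+TQ_Z$ in the direction $Y$ gives
\begin{equation}\label{dPsi}
J\Psi'[Y]Z\equiv aU''[Y,Z]-U''[Y,\Psi Z]+\Phi'[JY]Q_Z .
\end{equation}
Use this once with $\Psi Y$ in place of $Y$, and once multiplied by $a$.
Since $J\Psi Y-aJY=-TQ_Y$, we obtain
\begin{align*}
J\{\Psi'[\Psi Y]Z-\Psi\Psi'[Y]Z\}\equiv{}&aU''[\Psi Y,Z]+aU''[Y,\Psi Z]
-U''[\Psi Y,\Psi Z]\\
&-a^2U''[Y,Z]-\Phi'[TQ_Y]Q_Z .
\end{align*}
The terms with $U''$ form an expression symmetric in $Y,Z$.
Antisymmetrising and using (\ref{key}) gives (\ref{torsion}). For the
converse take $v=0$, $a=\lambda$ and $Y,Z\in Xe_1$. Then $Q_Y=Y$, $Q_Z=Z$,
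and the right side of (\ref{torsion}) is $\N_\Phi(Y,Z)$.

(ii) The first formula follows from (\ref{def}). The condition $L_K\Phi=0$
reads $\Phi'[K]+K'T=TK'$, so
\begin{equation}\label{sym}
\Phi'[K]Q+K'[TQ]\equiv0 .
\end{equation}
Consider any series $\Delta=J\xi+TP$. Differentiation gives
\begin{equation}\label{dxi}
J\xi'[Z]\equiv\Delta'[Z]-U''[Z,\xi]+\Phi'[JZ]P .
\end{equation}
Combine (\ref{dPsi}) for $\Phi_b$ with (\ref{dxi}). The terms with $U''$
cancel, and so do $\Phi'[TP]Q_Z$ and $\Phi'[TQ_Z]P$, by (\ref{key}). What
remains is
\begin{equation}\label{A}
J(L_\xi\Phi_b)Z\equiv b\Delta'[Z]-\Delta'[\Phi_bZ]+\Phi'[\Delta]Q_Z .
\end{equation}
Next apply (\ref{dxi}) both to $\Delta$ and to $aK=JK_a+TP_a$:
\[
J[K_a,\xi]\equiv aK'[\Delta-TP]+\Phi'[\Delta-TP]P_a-\Delta'[K_a]-\Phi'[aK-TP_a]P .
\]
By (\ref{key}) and (\ref{sym}) this reduces to
\begin{equation}\label{B}
J[K_a,\xi]\equiv aK'[\Delta]-\Delta'[K_a]+\Phi'[\Delta]P_a .
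\end{equation}
For $\Delta=aK(U)$, the right side of (\ref{A}) is
$a(K'[TQ_Z]+\Phi'[K]Q_Z)\equiv0$. For $\Delta=bS(U)$, the right side of
(\ref{B}) is $ab[K,S]+b(S'[TP_a]+\Phi'[S]P_a)\equiv ab[K,S]$.

(iii) Join the two slices by a segment $U^t$, and take
$\Delta=\p_tU^t$. Then $\xi^t=\pi\Delta=O(v^2)$. Differentiating
(\ref{def}) in $t$ shows that $J(\p_t\Phi_b)Z$ and $J\p_tK_a$ are congruent
to the right sides of (\ref{A}) and (\ref{B}). Hence
$\p_t\Phi_b=L_\xi\Phi_b$ and $\p_tK_a=[K_a,\xi]$. The equation
$\p_tg^t=-\xi^t(g^t)$, $g^0(u)=u$, can be solved degree by degree in $v$,
with $g^t=u+O(v^2)$. The pull-backs of $\Phi_b$ and $K_a$ by $g^t$ do not
depend on $t$. \qed

By (\ref{euclid}), the flow $K_a$ with $a=\lambda^se_k$ equals
$e_k\Phi^sK(u_1)$ at $v=0$. The extended flows are thus linearly
independent whenever the flows $\Phi^sK$ are. If $K=w_x$ and the slice
commutes with translations, then $K_a=\Phi_au_x$.

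We now specialise to the second model, and consider convergence.

\begin{thm}\label{comp}
Take the slice $U=u$.

(i) For $R=\K[\mu]$, $\lambda=\mu^N$ and $e_k=\mu^{k-1}$, we have
\begin{equation}\label{companion}
\Phi_\mu=\begin{bmatrix}0&\cdots&0&\Psi_1\\ 1&\cdots&0&\Psi_2\\
\vdots&\ddots&\vdots&\vdots\\ 0&\cdots&1&\Psi_N\end{bmatrix},\qquad
\begin{array}{l}\Psi_1=\Phi(u_1)+O(v^2),\\[1mm]
\Psi_k=\Phi'(u_1)[u_k]+O(v^2),\quad k\ge2.\end{array}
\end{equation}
This operator is hereditary if and only if $\Phi$ is.

(ii) Let $X$ be a complex Banach space and $\Phi$ a holomorphic map into
the bounded operators. Then, for any $R$, the series $\Phi_a$ converge to
holomorphic operators near $v=0$.
\end{thm}

\pf (i) Multiplication by $\mu$ sends $e_k$ to $e_{k+1}$ for $k<N$. The last
column is given by $\pi(\mu^NY)=\pi(\Phi(u)Y)$, $Y\in X$, and
$\Phi(u)=\Phi(u_1)+\sum_{k\ge2}e_k\Phi'(u_1)[u_k]+O(v^2)$. For the ``only
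if'' part use (\ref{torsion}) at $v=0$, where $Q_{e_NY}=Y$.

(ii) Locally in $u_1$ choose $\varrho>\sup\|\Phi(u_1)\|$. Complete $X_R$ in
the norm $\|\sum\lambda^se_kY_{sk}\|=\sum\varrho^s\|Y_{sk}\|$.
Multiplication by an element of $R$ is bounded, and by (\ref{euclid}) so is
$M_0^{-1}$. By the Cauchy estimates, the Taylor series of
$\Phi(u)-\Phi(u_1)$ converges in operator norm for small $v$, with norm
$O(\|v\|)$. Hence the series in the proof of Lemma \ref{div} converges
locally uniformly. \qed

The flows $K_a$ on the slice $U=u$ may contain $\p^{-1}$ even when the
hierarchy of the seed is local. We show that a better slice removes this
defect. Let $\mathcal P$ be the algebra of differential polynomials in $w$
with constant coefficients, and $\mathcal P_0$ the ideal of those without
constant term. Consider on $X=\V^q$ a hereditary seed
\begin{equation}\label{wnl}
\Phi=D+\sum_{j=1}^rG_j\p^{-1}\gamma_j^T,
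\end{equation}
where $D$ is a matrix differential operator over $\mathcal P$ and
$\gamma_j\in\mathcal P^q$. We assume the following.
\begin{itemize}
\item[(H1)] $K,G_1,\dots,G_r\in\mathcal P_0^q$ are pairwise commuting
symmetries of $\Phi$.
\item[(H2)] These flows have common conserved densities
$\rho_{ik}\in\mathcal P_0$, $1\le i\le r$, $k\ge0$, whose variational
derivatives $\gamma_{ik}$ satisfy $\gamma_{i0}=\gamma_i$ and
\[
\gamma_{i,k+1}=D^*\gamma_{ik}-\sum_j\gamma_j\p^{-1}(G_j^T\gamma_{ik}).
\]
\end{itemize}
These are the familiar properties of the KdV, modified KdV, AKNS and
Sawada--Kotera operators; for locality of the seed hierarchy itself see
\cite{Se}. A series is called {\em local} if, in each degree in $v$, its
coefficients are differential polynomials in $u_1,\dots,u_N$.

\begin{thm}\label{local}
Assume (H1) and (H2), and let $R$ be arbitrary.

(i) There is a slice for which all the commuting flows $u_t=K_a$, $a\in R$,
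are local. Each $\rho_{ik}(u_1)$ is the value at $v=0$ of a common local
conserved density of these flows.

(ii) Suppose that the data are homogeneous when $\p$ has weight $1$, the
component $w^\alpha$ has weight $p_\alpha$, and each term of (\ref{wnl})
has weight $p$. Suppose that $R$ is graded, with $\lambda$ of weight $p$
and $e_k$ of weight $n_k$. If $p_\alpha>n_k$ for all $\alpha,k$, then every
$K_a$ is a differential polynomial.
\end{thm}

\pf For a Laurent series in $\lambda^{-1}$, let $[\,\cdot\,]_+$ be its
polynomial part and $[\,\cdot\,]_-$ the rest. We shall repeatedly meet
equations
\begin{equation}\label{tri}
y=[\mathcal Ly]_++f,\qquad \mathcal L=\sum_{k\ge1}\lambda^{-k}\mathcal L_k,
\end{equation}
with $f$ polynomial in $\lambda$ and $\mathcal L_k$ acting on each
coefficient. The map $y\mapsto[\mathcal Ly]_+$ lowers the degree in
$\lambda$. So (\ref{tri}) has a unique polynomial solution, found by
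finitely many iterations. This solution is local if $f$ is local and the
$\mathcal L_k$ are differential operators with local coefficients.

{\em Step 1: the potentials.} Put
\[
\phi_{ik}=\p^{-1}\rho_{ik},\quad \rho_i=\sum_k\lambda^{-k-1}\rho_{ik},\quad
\phi_i=\p^{-1}\rho_i,\quad h_i=\p^{-1}(\gamma_i^TQ).
\]
By (H2), $\sigma_{ij}=\phi_i'[G_j]$ and $\sigma_i=\phi_i'[K]$ are
$O(\lambda^{-1})$ with coefficients in $\mathcal P_0$. Also
$\gamma_{ik}^TG_j=\p\beta_{ikj}$ with $\beta_{ikj}\in\mathcal P_0$.
Integration by parts gives
$\phi_{ik}'[Q]=\p^{-1}(\gamma_{ik}^TQ)+\theta_{ik}Q$, with a differential
operator $\theta_{ik}$. Write $\sim$ for equality up to a differential
operator over $\mathcal P$ applied to $Q$. Then
\[
\p^{-1}(\gamma_{ik}^T\Phi Q)\sim\p^{-1}(\gamma_{i,k+1}^TQ)+\sum_j\beta_{ikj}h_j,
\qquad \theta_{ik}\Phi Q\sim\sum_j(\theta_{ik}G_j)h_j .
\]
Therefore
$\phi_{ik}'[\Phi Q]\sim\phi_{i,k+1}'[Q]+\sum_jh_j\phi_{ik}'[G_j]$, while
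$\phi_{i0}'[Q]\sim h_i$. Summing over $k$,
\begin{equation}\label{pot}
\phi_i'[(\lambda-\Phi)Q]=h_i-\sum_jh_j\sigma_{ij}+\Theta_iQ,
\end{equation}
where $\Theta_i=\sum_{k\ge0}\lambda^{-k}\Theta_{ik}$ and the $\Theta_{ik}$
are differential operators over $\mathcal P$.

{\em Step 2: shifting along the flows $G_j$.} For a polynomial map
$F(w,Q)$, let $d_jF$ be its derivative in the direction $(G_j,G_j'[Q])$.
The derivations $d_j$ commute with $\p$, and $d_j(f'[Q])=(d_jf)'[Q]$ for
$f=f(w)$. By (H1) they also commute with each other and with the
substitutions $Q\to\Phi Q$ and $Q\to K$.

Given series $U$, $P$, and series $\tau_j=O(v)$ with values in
$\V\otimes R$, define
\[
\ov F=\sum_{\nu\in\mathbb N^r}\frac{\tau^\nu}{\nu!}\,(d^\nu F)(U,P).
\]
This operation is multiplicative. With $z_j=\p\tau_j$ it satisfies
\begin{equation}\label{dx}
\p\ov F=\ov{\p F}+\sum_jz_j\ov{d_jF}.
\end{equation}
Let $\delta$ be the derivative along a vector field for which
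$\delta U=aK(U)-TP$. The chain rule and the commutation properties above
give, for $f=f(w)$,
\begin{equation}\label{dt}
\delta\ov f=a\,\ov{f'[K]}-\ov{f'[(\lambda-\Phi)Q]}+\sum_j(\delta\tau_j)\,\ov{d_jf}.
\end{equation}

{\em Step 3: the slice.} We determine $U=u_1+O(v)$ and $\tau=O(v)$ from
\begin{equation}\label{slice}
\ov w=u,\qquad \tau_i=[\,\ov{\phi_i}\,]_+ .
\end{equation}
In degree $m\ge1$, up to terms known from lower degrees, these read
\[
U_{(m)}+\sum_j\tau_{j(m)}G_j(u_1)=u_{(m)},\quad
\tau_{i(m)}=\Bigl[\phi_i'(u_1)[U_{(m)}]+\sum_j\tau_{j(m)}\sigma_{ij}(u_1)\Bigr]_+ .
\]
Here $u_{(1)}=\sum_{k\ge2}e_ku_k$ and $u_{(m)}=0$ for $m\ge2$. Eliminating
$U_{(m)}$ leaves an equation of type (\ref{tri}), so there is a unique
solution. For $m=1$ it is $\tau_{(1)}=0$, $U_{(1)}=u_{(1)}$. Hence $U$ is
a slice.

{\em Step 4: the shifted coefficients are local.} By (\ref{dx}) and
(\ref{slice}),
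\begin{equation}\label{z}
\ov{\p^{n+1}w}=\p\,\ov{\p^nw}-\sum_jz_j\ov{\p^nG_j},\qquad
z_i=\Bigl[\ov{\rho_i}+\sum_jz_j\ov{\sigma_{ij}}\Bigr]_+ .
\end{equation}
We claim that $z$ and all $\ov f$, $f\in\mathcal P$, are local. This is
clear in degree $0$. Suppose it holds in degrees below $m$. Start from
$\ov w=u$, and use the first equation and multiplicativity. It follows that
$\ov f_{(m)}$ is a local expression plus a differential operator over
$\mathcal P(u_1)$ applied to $z_{(m)}$. Since $\rho_i$ and $\sigma_{ij}$
are $O(\lambda^{-1})$, the second equation in degree $m$ is of type
(\ref{tri}) with local data. So $z_{(m)}$ is local, which proves the claim.

In the same way (\ref{dx}) gives
$\ov{\p^{n+1}Q}=\p\,\ov{\p^nQ}-\sum_jz_j\ov{\p^nG_j'[Q]}$. As $z=O(v)$,
iteration shows the following. For any differential operator $\ell$ over
$\mathcal P$, the series $\ov{\ell Q}$ equals $\ell(u_1)\ov Q$ plus a
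series of differential operators, with local coefficients $O(v)$, applied
to $\ov Q$.

{\em Step 5: the flows.} Let $\delta$ be the derivative along $K_a$, and
let $P=P_a$. By (\ref{def}), formula (\ref{dt}) applies. Put
$\eta_j=\ov{h_j}+\delta\tau_j$. Taking $f=w$ gives
\begin{equation}\label{flow}
K_a=a\ov K-\lambda\ov Q+\ov{DQ}+\sum_j\eta_j\ov{G_j}.
\end{equation}
Taking $f=\phi_i$ and using (\ref{pot}) gives
$\delta\ov{\phi_i}=B_i-\ov{h_i}$, where $B_i$ is defined below. The
polynomial part of this equation is
\begin{equation}\label{eta}
\eta_i=[B_i]_+,\qquad B_i=a\ov{\sigma_i}-\ov{\Theta_iQ}+\sum_j\eta_j\ov{\sigma_{ij}} .
\end{equation}
Thus the nonlocal quantities $\ov{h_j}$ and $\delta\tau_j$ enter only
through their sum, and (\ref{flow}), (\ref{eta}) form a closed linear
system for $K_a$, $\ov Q$ and $\eta$.

Suppose these three are local in degrees below $m$, and write
$\ov Q_{(m)}=\sum_s\lambda^sy_s$, a finite sum. By Step 4, equation
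(\ref{eta}) in degree $m$ is of type (\ref{tri}) for $\eta_{(m)}$. It
expresses the coefficient of $\lambda^s$ in $\eta_{(m)}$ through local
terms and differential operators applied to the $y_{s'}$ with $s'\ge s$.
The left side of (\ref{flow}) does not contain $\lambda$. So the
coefficient of $\lambda^{s+1}$ in (\ref{flow}) expresses $y_s$ through
local terms and differential operators applied to the $y_{s'}$ with $s'>s$.
By descending induction all $y_s$ are local. Hence so are $\eta_{(m)}$ and
$(K_a)_{(m)}$.

Finally $\delta[\ov{\phi_i}]_-=[B_i]_-$ is local. Therefore the
coefficients of
\[
\p[\ov{\phi_i}]_-=\Bigl[\ov{\rho_i}+\sum_jz_j\ov{\sigma_{ij}}\Bigr]_-
\]
are local conserved densities of all $K_a$. At $v=0$ this series is
$\rho_i(u_1)$. This proves (i).

For (ii), give $u_k^\alpha$ the weight $p_\alpha-n_k$, and give $\tau_j$
minus the weight of the derivation $d_j$. All the equations above are then
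homogeneous. So $K_a$ is homogeneous when $a$ is. If the weights of the
variables are positive, there are only finitely many differential monomials
of each weight. \qed

The proof also shows that (\ref{z}), (\ref{flow}) and (\ref{eta}) determine
their unknowns uniquely. In examples it is therefore enough to exhibit a
solution.

\section{Concrete examples}

\subsection{Affine seeds}

{\bf Example 1:} Let $\Phi_k(w)=C_k+L(w)$, $1\le k\le N$, be hereditary.
The torsion of $C+L(w)$ is $\N_L$, which is linear in $w$, plus a term
independent of $w$ and linear in $C$. Both parts vanish for $C=C_k$. Hence
the torsion of $\sum_ke_k\Phi_k(u_k)$, computed over $R$, is zero. The
proof of (\ref{torsion}) uses only $R$-linearity and the division property,
so it applies to
\[
T=\lambda-\sum_ke_k\Phi_k(u_k)
\]
whenever division by $T$ is possible.

If the structure constants do not depend on $\lambda$, then $T$ is monic in
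$\lambda$, and $\Phi_\lambda$ is the first model in (\ref{models}) for a
commutative unital algebra. If $R=\K[\mu]$ and $\lambda=\mu^N$, then $T$ is
monic in $\mu$, and $\Phi_\mu$ is the second model.

\medskip\noindent{\bf Example 2:} Let $R$ be the coordinate ring of any
irreducible affine complex curve. By Noether normalisation, $R$ is finite
and free over some $\mathbb C[\lambda]$. The element $1$ vanishes in no
fibre, so it is part of a basis. Take the KdV seed
$\Phi=\p^2+4w+2w_x\p^{-1}$ and $K=w_x$.

For $a=\sum a_k(\lambda)e_k$ and $Y\in X$, we have
$\Phi_aY=\sum e_ka_k(\Phi)Y$ at $v=0$. Since $\Phi$ satisfies no polynomial
equation, $a\mapsto\Phi_a$ is injective. So the coordinate ring of every
such curve is an algebra of hereditary recursion operators of a formal
local hierarchy. For instance, $e_2^2=\lambda^3+g_2\lambda+g_3$ gives a
two-component hierarchy with
\[
\Phi_{e_2}^2=\Phi_\lambda^3+g_2\Phi_\lambda+g_3 .
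\]
Relations of this type are known for the Krichever--Novikov and
Landau--Lifshitz equations \cite{DS}.

\subsection{Seeds violating the linearity condition}

Let $R=\K[\mu]$ and $\lambda=\mu^2$. If $\Phi$ is quadratic in $w$, put
$E=\frac12\Phi''[u_2,u_2]$. On the slice $U=u_1+\mu u_2$ we have
$T=\mu^2(1-E)-\mu\Phi'(u_1)[u_2]-\Phi(u_1)$. The series (\ref{companion})
therefore sums to
\begin{equation}\label{quad}
\Phi_\mu=\begin{bmatrix}0&\Phi(u_1)(1-E)^{-1}\\[1mm]
1&\Phi'(u_1)[u_2]\,(1-E)^{-1}\end{bmatrix}.
\end{equation}
Below we also compute the local flow $K_\mu$ for $K=w_x$. As $r=1$, we omit
the indices $i,j$. The series $\phi'[w_x]$ in (\ref{eta}) equals $\rho$.

\medskip\noindent{\bf Example 3:} The AKNS seed has $w=(\psi,\chi)^T$ and
\[
\Phi=\mathrm{diag}(\p,-\p)+G\p^{-1}\gamma^T,\qquad G=(\psi,-\chi)^T,\quad
\gamma=2(\chi,\psi)^T .
\]
Since $\gamma^TG=0$, we have $E^2=0$ and $(1-E)^{-1}=1+E$. Thus
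(\ref{quad}) is a $4\times4$ hereditary operator, polynomial in $u$.

Here $p=p_\alpha=1$, so Theorem \ref{local} gives polynomial local
hierarchies for $\lambda=\mu^N$ and every $N$. For $N=2$, choose the
densities homogeneous and invariant under $G$, with $\rho_0=2\psi\chi$.
Then $\phi'[G]=0$. If $z$ and $\ov Q$ are independent of $\mu$, counting
weights gives $\ov\rho=2\mu^{-2}\ov\psi\,\ov\chi+O(\mu^{-2})$ and
$\ov{\Theta Q}=O(\mu^{-1})$. Equations (\ref{z}), (\ref{flow}) and
(\ref{eta}) are solved by
\[
z=2\psi_2\chi_2,\qquad \eta=\mu z+s,\qquad s=2(\psi_1\chi_2+\psi_2\chi_1),
\qquad \ov Q=u_{2x},
\]
and the flow is
\begin{equation}
\left\{\begin{array}{ll}
\psi_{1t}=\psi_{2xx}-z\psi_{2x}+s\psi_1,&\psi_{2t}=\psi_{1x}+s\psi_2,\\[1mm]
\chi_{1t}=-\chi_{2xx}-z\chi_{2x}-s\chi_1,\quad&\chi_{2t}=\chi_{1x}-s\chi_2 .
\end{array}\right.
\end{equation}
Its first conserved density is $s$. Systems of this kind are familiar from
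quadratic Lax pairs \cite{GIK,FNR}; here no Lax pair has been used.

\medskip\noindent{\bf Example 4:} The modified KdV seed is
$\Phi=\p^2+4w^2+4w_x\p^{-1}w$. With $\omega=\sqrt{1-4u_2^2}$, the
hereditary operator (\ref{quad}) is given by
\begin{align*}
\Phi'(u_1)[u_2]&=8u_1u_2+4u_{1x}\p^{-1}u_2+4u_{2x}\p^{-1}u_1,\\
(1-E)^{-1}&=\omega^{-2}+4\omega^{-3}u_{2x}\p^{-1}\omega^{-1}u_2 .
\end{align*}
Now $G=w_x$, so (\ref{dx}) reads $\p\ov F=(1+z)\ov{\p F}$, and the shift is
a reciprocal transformation. The recursion in (H2) shows that the part of
$\rho$ without derivatives is $1-\sqrt{1-4w^2/\lambda}$.

Choose the densities homogeneous and even in $w$. Then the other terms of
$\rho_k$ have degree at most $2k$ in $w$, and $\Theta_k$ has degree at most
$2k-1$. For $z$ and $\ov Q$ independent of $\mu$ this gives
\[
1-\ov\rho=\omega-\frac{4u_1u_2}{\omega\mu}+O(\mu^{-2}),\qquad
\ov{\Theta Q}=O(\mu^{-1}).
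\]
Equations (\ref{z}), (\ref{flow}) and (\ref{eta}) are solved by
\[
1+z=\frac1\omega,\qquad \mu+\eta=\frac\mu\omega+\frac{4u_1u_2}{\omega^3},
\qquad \ov Q=\frac{u_{2x}}{\omega^2}.
\]
We obtain the system
\begin{equation}
\left\{\begin{array}{l}
u_{1t}=\omega\bigl(\omega(\omega^{-2}u_{2x})_x\bigr)_x+4\omega^{-2}u_1(u_1u_2)_x,\\[1mm]
u_{2t}=u_{1x}+12\omega^{-2}u_1u_2u_{2x},
\end{array}\right.
\end{equation}
with first conserved density $4\omega^{-2}u_1u_2$. The variable $u_2$ has
weight zero and the others have positive weight. So each of its commuting
symmetries $K_{\mu^n}$ is a differential polynomial whose coefficients are
power series in $u_2$.

\section{Conclusions and remarks}

The linearity condition is not needed for the companion extension. Every
hereditary operator has one, and it belongs to a family of extensions
indexed by finite covers of the $\lambda$-line. Theorem \ref{main} makes no
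reference to $x$, so it applies equally to lattices, to several spatial
dimensions and to Nijenhuis operators on manifolds.

In general the extension is a power series in the new variables. We have
proved convergence only in the Banach case, and termination of the flows
only for positive weights. Rational formulas cannot be expected for all
seeds. For $X=\mathbb C$, $\Phi=w^3$ and $N=2$, the characteristic
polynomial of (\ref{companion}) is a quadratic factor of
$\mu^2-(u_1+\mu u_2)^3$, and this cubic is irreducible over
$\mathbb C(u_1,u_2)$. We have not treated Hamiltonian structures, and we do
not claim that the two particular systems of Section 3 are inequivalent to
known ones.

Ma's first model also admits some noncommutative algebras, which our
construction does not cover. With $e_j\circ e_k=\sum_ic_{ij}^ke_i$, his
condition on the constants (equation (2.3) of \cite{Ma}) reads
\begin{equation}\label{perm}
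a\circ(b\circ c)=(a\circ b)\circ c=b\circ(a\circ c).
\end{equation}
These are the identities of a Perm algebra \cite{Ch}. Unlike the linearity
condition, they cannot be weakened.

\begin{prop}
Let $\Phi_k(u_k)=\alpha_k+\beta_k\p^2+2u_k+u_{kx}\p^{-1}$. If the first
operator in (\ref{models}) is hereditary, then (\ref{perm}) holds.
\end{prop}

\pf Put $k\cdot f=2k_xf+kf_x$. Take $u=cf$, $K=ak_x$ and $S=bs_x$, with
$f,k,s\in\V$, and let $n=\p^{-1}(s_xk_x)$. Omitting the sign $\circ$, the
part of the torsion linear in $u$ is
\[
b(ac)\;s\cdot(k\cdot f)-a(bc)\;k\cdot(s\cdot f)
-(ba)c\;(sk_x+n)\cdot f+(ab)c\;(ks_x+n)\cdot f .
\]
The coefficient of $f_{xx}$ gives $b(ac)=a(bc)$. Next,
$s\cdot(k\cdot f)-k\cdot(s\cdot f)=(sk_x-ks_x)\cdot f$, so the coefficient
of $f_x$ is
\[
sk_x\{a(bc)-(ba)c\}-ks_x\{a(bc)-(ab)c\}+n\{(ab)c-(ba)c\}.
\]
For $k=e^x$ and $s=e^x+e^{2x}+e^{3x}$, the functions $sk_x$, $ks_x$ and $n$
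are linearly independent. So all three braces vanish. \qed

Section 4 of the arXiv version of \cite{Ma} offers a counterexample to this
necessity. Its algebra has $e_1\circ e_1=e_1+\kappa e_2$,
$e_1\circ e_2=e_2\circ e_1=e_2$ and $e_2\circ e_2=0$, with $\kappa$ a
constant. This is the algebra of dual numbers with unit $e_1-\kappa e_2$,
and so it does satisfy (\ref{perm}).

\end{document}
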